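\documentclass[11pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbb{Z}}
\newcommand{\q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mmm}{\mathfrak{m}}
\newcommand{\arr}{\rightarrow}
\newcommand{\harr}{\hookrightarrow}
\newcommand{\two}{\twoheadrightarrow}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\St}{{\rm St}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\bu}{\bullet}
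\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The higher integral homology of ${\rm SL}_2(\mathbb{Z}[1/n])$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be a square-free integer with $t$ prime factors and let $\ell\geq 5$ be a prime. We study the $\ell$-part of the homology of ${\rm SL}_2(\mathbb{Z}[1/n])$ in all degrees. We show that $\ell$-torsion occurs only if $\ell$ divides $p^2-1$ for some prime $p\mid n$, and we compute the third homology. If $\ell$ divides at most one of the numbers $p^2-1$, we compute every homology group: in degree $4\leq k\leq t$ it is the $\ell$-part of $\bigoplus_{p\mid n}(\mathbb{Z}/(p-(-1)^k))^2$. For the remaining $\ell$ we give a spectral sequence with an explicit first page. These results follow from a vanishing theorem which replaces the congruence subgroup property in higher degrees. We also prove that, modulo any prime, the cohomology of an $S$-arithmetic congruence subgroup of a quaternion algebra over $\mathbb{Q}$ is Eisenstein in all degrees below the rank.
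\end{abstract}

\maketitle

\section*{Introduction}

Let $n>1$ be a square-free integer with $t$ prime factors. The homology of $\SL_2(\z[1/n])$ links the $K$-theory of $\z[1/n]$ with congruences between modular forms. The homology groups are finitely generated \cite{BS}, and their ranks are known: by Blasius, Franke and Grunewald \cite{BFG}, the rational homology lies in degrees $0$, $2$ and $t+1$. The problem is to find the torsion.

Adem and Naffah \cite{AN} solved this problem for $t=1$, and Bui and Ellis \cite{BE} solved it by computer for most $n\leq 50$. The first homology is known for all $n$ (see \cite[Theorem 2.1]{MRV}). The second homology was found by Hutchinson \cite{H16} when $6\mid n$, and by Mirzaii, Ramos and Verissimo \cite{MRV} when $n$ has a prime factor among $2,3,5,7,13$; see \cite{APRV} for other rings of $S$-integers. In higher degrees, Picinini \cite{Pic} studied the ranks through the action on a product of trees, and Hutchinson \cite{H21} computed $H_3(\SL_2(\q),\z[1/2])$.

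The results in degree two rest on the congruence subgroup property \cite{Se70}, which controls the first homology of congruence subgroups. To reach degree $k$ one needs similar control of their homology in degree $k-1$. The lack of such information also limits the results of Calegari and Venkatesh \cite{CV}. In this article we supply it for the subgroups that matter here, and obtain the following theorem (see Section \ref{sec7}).

\begin{thmA}
Let $n>1$ be a square-free integer with $t$ prime factors and let $\Gamma=\SL_2(\z[1/n])$.
\par {\rm (i)} The group $H_k(\Gamma,\z[1/6])$ is free for $k=t+1$, and is zero for $k=1$ and for $k>t+1$. Moreover,
\begin{align*}
H_2(\Gamma,\z[1/6])&\simeq \z[1/6]\oplus\bigoplus_{p\mid n}\z[1/6]/(p-1) &&\text{if $t\geq 2$,}\\
H_3(\Gamma,\z[1/6])&\simeq \bigoplus_{p\mid n}\z[1/6]/(p+1) &&\text{if $t\geq 3$.}
\end{align*}
\par {\rm (ii)} Let $\delta=6\prod\gcd(p^2-1,q^2-1)$, the product over all pairs $p<q$ of prime factors of $n$. Then
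\[
H_k(\Gamma,\z[1/\delta])\simeq\bigoplus_{p\mid n}\Big(\z[1/\delta]/(p-(-1)^k)\Big)^2\qquad\text{for $4\leq k\leq t$.}
\]
\par {\rm (iii)} Let $\ell\geq5$ be any prime and let $T$ be the set of primes $p\mid n$ with $\ell\mid p^2-1$. There is a spectral sequence, depending only on $\ell$ and $T$, whose abutment in each degree $k\leq t$ is $H_k(\Gamma,\z_\ell)$. Its first page, graded by total degree, is the homology of $C_\infty\otimes\bigotimes_{p\in T}C_p$. Here $C_\infty$ and $C_p$ are complexes of free $\z_\ell$-modules whose only nonzero homology groups are among
\[
H_0(C_\infty)=H_2(C_\infty)=H_0(C_p)=\z_\ell,\qquad H_k(C_p)=\z_\ell/(p-(-1)^k)\quad(k\geq2).
\]
\end{thmA}

In particular, every torsion prime of $H_\ast(\SL_2(\z[1/n]),\z)$ divides $6\prod_{p\mid n}(p^2-1)$, and for $t\geq3$ every prime $\ell\geq 5$ dividing this product does occur. The theorem says nothing about $2$- and $3$-torsion. For $\ell\mid\delta$ and $k\geq4$ we do not compute the differentials in (iii), so in that case we only obtain an explicit upper bound for the order.

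For a prime $p\nmid n$, let $\Gamma_0(n,p)$ be the group of matrices in $\SL_2(\z[1/n])$ that are upper triangular modulo $p$. Let
\[
\St_p:=\ker\big(\z_\ell[\PP^1(\F_p)]\arr\z_\ell\big)
\]
be the Steinberg module, and let $P_p$ be its projective cover over $\z_\ell[\PGL_2(\F_p)]$. If $\ell\nmid p^2-1$, then $P_p=\St_p$. Theorem A is deduced from the next result (see Theorems \ref{good} and \ref{bad}).

\begin{thmB}
Let $n>1$ be a square-free integer with $t$ prime factors, and let $p\nmid n$ and $\ell\geq5$ be primes. Then
\[
H_k(\SL_2(\z[1/n]),P_p)=0\qquad\text{for all $k\neq t+1$.}
\]
If $\ell\nmid p^2-1$, the inclusions $\Gamma_0(n,p)\harr\SL_2(\z[1/n])\harr\SL_2(\z[1/pn])$ induce isomorphisms on $H_k(-,\z_\ell)$ for all $k\leq t$.
\end{thmB}

For $k=1$ the vanishing is a consequence of the congruence subgroup property. Our proof treats all quaternion algebras at once. Its first step needs no restriction on $\ell$ or on the level (see Section \ref{sec4}).

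\begin{thmC}
Let $B$ be a quaternion algebra over $\q$, $S$ a finite set of primes at which $B$ splits, and $\Gamma$ a congruence subgroup of the group of norm one elements of a $\z[1/S]$-order of $B$. Put $d=|S|$ if $B$ is definite and $d=|S|+1$ otherwise. Then for every prime $\ell$ and every $k<d$, the group $H^k(\Gamma,\F_\ell)$ is Eisenstein: there is an integer $M$ such that $T_r-r-1$ acts nilpotently on it for all primes $r\equiv1\pmod M$.
\end{thmC}

For $B$ indefinite and $|S|=1$ this is Ihara's lemma. It is due to Ihara and Ribet \cite{R84} for modular curves, and was proved for Shimura curves under additional hypotheses by Diamond and Taylor \cite{DT} and by Manning and Shotton \cite{MS}. We do not use these results.

The proofs examine a counterexample of least degree. The bad reduction of Shimura curves allows us to move primes between $S$ and the discriminant, a device that goes back to Ribet \cite{R90} and is also used in \cite{MS}. We show that a class of least degree survives the inversion of a new prime $r$ exactly when Frobenius at $r$ acts on it with square one. We can then replace all the primes involved by primes of our choice.

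The article is organized as follows. Section \ref{sec1} expresses the cohomology of $S$-arithmetic groups through Shimura curves, and Section \ref{sec2} recalls the reduction of these curves. Section \ref{sec3} studies classes of least degree by means of the Mayer-Vietoris exact sequence. Section \ref{sec4} proves Theorem C. Theorem B is proved in Section \ref{sec5} when $\ell\nmid p^2-1$, and in Section \ref{sec6} when $\ell\mid p^2-1$. Section \ref{sec7} proves Theorem A.

\section{\texorpdfstring{$S$}{S}-arithmetic groups and Shimura curves}\label{sec1}

Fix a prime $\ell$ and put $\F:=\overline{\F}_\ell$. We identify a finite set of primes with its product, and write $|S|$ for the number of prime factors of $S$.

Fix a quaternion algebra $B$ over $\q$, possibly $M_2(\q)$, and an integer $N$ divisible by the primes that ramify in $B$. Fix also a compact open subgroup $K_N$ of $\prod_{v\mid N}(B\otimes\q_v)^\times$ and a smooth finite-dimensional representation $\sigma$ of $K_N$ over $\F$.

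A {\it triple} $(D,S,J)$ consists of pairwise coprime square-free positive integers, prime to $N$, with $\ell\nmid D$. Let $B_D$ be the quaternion algebra whose finite ramified primes are those of $B$ and those dividing $D$. We call $D$ {\it definite} or {\it indefinite} according to $B_D$. For a compact open subgroup $K$ of the finite adelic group $B_{D,f}^\times$, let $Y_D(K)$ be the Shimura curve over $\q$ of level $K$ if $D$ is indefinite, and the finite set $B_D^\times\backslash B_{D,f}^\times/K$ if $D$ is definite. Modular curves are not compactified.

For a prime $p$, put
\[
w_p:=\begin{pmatrix}0&1\\p&0\end{pmatrix},\qquad K_p^0:=\GL_2(\z_p),\qquad K^1_p:=w_pK_p^0w_p^{-1},\qquad I_p:=K_p^0\cap K_p^1,
\]
and let $z_p$ be the central element $p\in\q_p^\times$. For a face $\tau$ of the cube $\prod_{p\mid S}[0,1]$, let $K_\tau$ be the following level. It is $K_N$ at $N$, the maximal compact subgroup at $p\mid D$, $I_p$ at $p\mid J$, and $K_p^0$ at $p\nmid NDSJ$. At $p\mid S$ it is $K_p^0$, $K_p^1$ or $I_p$, according as the $p$-th coordinate of $\tau$ is $0$, $1$ or $[0,1]$.

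The $Y_D(K_\tau)$ form a diagram $Y_\bu$, on which $\sigma$ defines a local system. The cohomology of a diagram is that of its total topos, and is always taken over an algebraically closed field. There is a spectral sequence
\begin{equation}\label{cube}
E_1^{a,b}=\bigoplus_{\dim\tau=a}H^b(Y_D(K_\tau),\sigma)\Rightarrow H^{a+b}(Y_\bu,\sigma).
\end{equation}
Versions of it appear in \cite[Chapter 4]{CV} and \cite{Pic}.

\begin{lem}\label{group}
The homotopy colimit of the complex points of $Y_\bu$ is a disjoint union of classifying spaces of groups. The identity component belongs to the group of elements of $B_D$ of reduced norm one which lie in $K_\tau$ away from $S$.
\end{lem}
\begin{proof}
Let $G^0$ be the group of elements of $\prod_{p\mid S}\GL_2(\q_p)$ with unit determinants. It acts on the product $\mathcal T$ of the Bruhat-Tits trees. A cube is a fundamental domain, and the stabilizers of its faces are the $S$-components of the $K_\tau$ \cite[Chap. II, \S1]{Se80}. So the homotopy colimit is the homotopy quotient of $X\times(B_{D,f}^\times\times^{G^0}\mathcal T)/K_\tau^S$ by $B_D^\times$, where $X$ is $\mathbb C\setminus\mathbb R$ or a point. The components of this space are contractible. An element of $B_D^\times$ stabilizes the identity component if and only if it lies in $G^0K_\tau^S$ and has positive norm. Its norm is then one.
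\end{proof}

A system $\mmm$ of eigenvalues of almost all Hecke operators which occurs in the cohomology of some $Y_D(K)$ has an associated odd semisimple representation $\rho_\mmm:{\rm Gal}(\overline\q/\q)\arr\GL_2(\F)$. It is {\it Eisenstein} if $\rho_\mmm$ is reducible. A subscript $\mmm$ denotes the generalized eigenspace. We work in one of two situations.

\medskip
{\bf (I)} The prime $\ell$ and the algebra $B$ are arbitrary, $\sigma$ is trivial, and $K_N$ is neat (for example, it is trivial modulo a split prime $u\geq5$). All cohomology is localized at a non-Eisenstein system $\mmm$.

{\bf (II)} We have $\ell\geq5$, $B=M_2(\q)$, $N=us$ and $K_N=K_u^0\times K_s^0$. Here $u\neq s$ are primes with $u\geq5$ and $\ell\nmid u(u^2-1)$, and $\sigma$ is a representation of $\PGL_2(\F_s)$ with no nonzero $\SL_2(\F_s)$-invariants or coinvariants.
\medskip

In (II) we regard $Y_D(K)$ as the quotient stack of its neat cover of full level $u$ by $\GL_2(\F_u)$. This group has order prime to $\ell$. So we may apply geometric statements to the cover and then take invariants. If $D$ is indefinite, the space of Lemma \ref{group} is connected, and its group consists of the norm one elements of an Eichler $\z[1/S]$-order of level $J$. It does not depend on $u$.

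In both situations, $H^0$ and $H^2$ of the curves vanish. Put $M_D(K):=H^1(Y_D(K),\sigma)$ for $D$ indefinite and $M_D(K):=H^0(Y_D(K),\sigma)$ for $D$ definite. Let
\[
H^j(D,S,J)
\]
be the cohomology of the cellular cochain complex with terms $\bigoplus_{\dim\tau=j}M_D(K_\tau)$. By (\ref{cube}), it equals $H^{j+1}(Y_\bu,\sigma)$ for $D$ indefinite and $H^j(Y_\bu,\sigma)$ for $D$ definite. In the indefinite case it carries an action of ${\rm Gal}(\overline\q/\q)$ with finite image. We write $\varphi_r$ for a geometric Frobenius element at $r$.

In situation (II) the centre of $B_{D,f}^\times$ acts trivially on cohomology, and the complex has commuting involutions $\iota_p$ for $p\mid DS$. For $p\mid D$, $\iota_p$ is the action of a uniformizer of $B_D\otimes\q_p$. For $p\mid S$, it is the action of $w_p$ combined with the reflection of the cube in the $p$-th coordinate. Thus $\iota_p=-w_p$ on the faces whose $p$-th coordinate is $[0,1]$.

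\section{The reduction of Shimura curves}\label{sec2}

In this section $K$ is one of the levels $K_\tau$. For a prime $p\nmid NDSJ$, let $K'$ be obtained from $K$ by replacing $K_p^0$ with $I_p$. We have the projection $\pi_0:Y_D(K')\arr Y_D(K)$ and the map $\pi_1:=\pi_0\circ w_p$.

\begin{lem}\label{SA}
If $D$ is definite, then $\pi_0^\ast-\pi_1^\ast:M_D(K)^2\arr M_D(K')$ is injective, and the pair of traces $M_D(K')\arr M_D(K)^2$ is surjective.
\end{lem}
\begin{proof}
An element of the kernel gives a function $B_D^\times\backslash B_{D,f}^\times\arr\sigma$ which is invariant under $K_p^0$ and $K_p^1$, hence under $\SL_2(\q_p)$. By strong approximation it is invariant under all finite adelic elements of norm one. In (I) it therefore factors through the reduced norm, so it is Eisenstein and vanishes. In (II) it takes values in $\sigma^{\SL_2(\F_s)}=0$. The second claim is dual to the first for the dual coefficients.
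\end{proof}

\begin{thm}[\v Cerednik, Drinfeld]\label{CD}
Let $D$ be definite and $p\nmid NDSJ\ell$. Let $Q(K)$ be the cokernel of the first map of Lemma \ref{SA} and $L(K)$ the kernel of the second. There is an exact sequence
\[
0\arr Q(K)\arr M_{Dp}(K)\arr L(K)\arr0,
\]
where in the middle the level at $p$ is maximal. It is functorial in the level away from $p$ and equivariant for the adelic action away from $p$. In situation {\rm (II)} the first map carries $-w_p$ to $\iota_p$.
\end{thm}
\begin{proof}
See \cite[Chap. III]{BC} and \cite[\S4]{R90}. Over $\mathbb C_p$ the curve is $B_D^\times\backslash(\Omega\times\z\times B_{D,f}^{p,\times}/K^p)$, where $\Omega$ is the Drinfeld half plane. Its special fibre has rational components, and its dual graph has the edge set $Y_D(K')$ and the vertex set $Y_D(K)\sqcup Y_D(K)$. The sequence is that of vanishing cycles, with the Tate twist omitted. A uniformizer translates the factor $\z$. On the graph this is the action of $w_p$, with the orientation of the edges reversed.
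\end{proof}

\begin{thm}[Deligne-Rapoport, Buzzard]\label{DR}
Let $D$ be indefinite and $r\nmid NDSJ$. Let $Y=Y_D(K)$, and let $Y'$ be the curve with level $I_r$ at $r$. Over $\z_r$, the curve $Y$ has a smooth model and $Y'$ has a semistable model. The special fibre $\overline{Y}{}'$ consists of two copies of the special fibre of $Y$, crossing at the supersingular set $Z\simeq Y_{Dr}(K)$. Up to powers of $z_r$, the pair $(\pi_0,\pi_1)$ is $({\rm id},{\rm Frob})$ on the first copy and $({\rm Frob},{\rm id})$ on the second, and ${\rm Frob}^2$ is the identity on $Z$. All this is functorial in the level away from $r$ and equivariant for the adelic action away from $r$.
\end{thm}
\begin{proof}
See \cite[Chap. V, VI]{DR}, \cite{Buz} and \cite[\S3]{R90}.
\end{proof}

Suppose that $r\neq\ell$. Then $Y$ and its special fibre have the same cohomology, because $\sigma$ is tame along the cusps. With coefficients in $\sigma$, normalization of $\overline Y{}'$ and vanishing cycles give the $\varphi_r$-equivariant exact sequences
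\begin{gather}
\cdots\arr H^{k-1}(Z_\bu)\arr H^k(\overline Y{}'_\bu)\arr H^k(Y_\bu)^2\arr H^k(Z_\bu)\arr\cdots,\label{norm}\\
\cdots\arr H^{k-2}(Z_\bu)(-1)\arr H^k(\overline Y{}'_\bu)\arr H^k(Y'_\bu)\arr H^{k-1}(Z_\bu)(-1)\arr\cdots.\label{van}
\end{gather}
Here $H^k(Z_\bu)=H^k(Dr,S,J)$ and $H^k(Y'_\bu)=H^{k-1}(D,S,Jr)$.

Let $j$ be the inclusion of $Z$ in the special fibre of $Y$. The two components of the last map in (\ref{norm}) are $j^\ast$ and $j^\ast$ composed with Frobenius, up to sign. Likewise, the two components of the composite $H^{k-2}(Z_\bu)(-1)\arr H^k(\overline Y{}'_\bu)\arr H^k(Y_\bu)^2$ are the Gysin map $j_\ast$ and $j_\ast$ composed with Frobenius, up to sign.

At one point we need a version with constant coefficients that allows $r=\ell$.

\begin{prp}\label{toric}
In Theorem \ref{DR}, take $B=M_2(\q)$, $N=u$ as in {\rm (II)}, and constant coefficients. The prime $r$ may be $\ell$. Put $E:=H^0(Z,\F)$. Let $E^0:=E$ if $D=1$, and let $E^0$ be the kernel of the sum $E\arr\F$ if $D\neq1$. Then $H^1(Y',\F)$ has a filtration with graded pieces, from bottom to top,
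\[
E/\F,\qquad H,\qquad E^0(-1).
\]
Under the Hecke operators and the Atkin-Lehner involutions away from $r$, $H$ has the same composition factors as $H^1(Y,\F)^2$. The filtration and its outer pieces are functorial in the level away from $r$ and equivariant for the decomposition group at $r$.
\end{prp}
\begin{proof}
Let $X$ and $X'$ be the compactifications of $Y$ and $Y'$, and let $\mathcal G$ be the dual graph of the special fibre of $X'$. The uniformization of the Jacobian (\cite[Exp. IX]{SGA}, \cite{Ray}) filters $H^1(X',\F_\ell)$ with pieces $H^1(\mathcal G,\F_\ell)$, $A[\ell](-1)$ and $H_1(\mathcal G,\F_\ell)(-1)$, also when $r=\ell$. Here $A$ is an abelian scheme whose special fibre is the square of the Jacobian of $X$ modulo $r$. An endomorphism has the same characteristic polynomial on both fibres of $A$. This proves the claim for $D\neq1$.

The projection to the top piece restricts a class to a closed annulus over each point of $Z$, and then takes the residue $H^1(\text{annulus},\mu_\ell)=\mathcal O^\times/\ell\arr\z/\ell$. For $D=1$ this map is defined on all of $H^1(Y',\F)$. By the residue theorem, the sum of the residues along the annuli is, up to sign, the sum of the residues at the cusps on the first component. So the image is $E(-1)$. The middle piece is enlarged by the cuspidal divisors of degree zero on each component, that is, by two copies of $H^1(Y,\F)/H^1(X,\F)$.
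\end{proof}

\section{The Mayer-Vietoris exact sequence and classes of least degree}\label{sec3}

Fix data as in (I) or (II). We call a triple {\it exceptional in degree $j$} if $j<|S|$ and $H^j(D,S,J)\neq0$. Our vanishing theorems say that there are no exceptional triples. In this section we suppose that there are some, and we let $i$ be the least degree in which one occurs. For $|S|>i$ we put
\[
W(D,S,J):=H^i(D,S,J).
\]

For a prime $p\nmid NDSJ$, separating the $p$-th coordinate of the cube gives the Mayer-Vietoris exact sequence
\begin{equation}\label{MV}
H^{j-1}(D,S,Jp)\arr H^j(D,Sp,J)\arr H^j(D,S,J)^2\xrightarrow{\pi_0^\ast-\pi_1^\ast}H^j(D,S,Jp).
\end{equation}
It is Galois equivariant if $D$ is indefinite. In situation (II), $\iota_p$ interchanges the two summands of $H^j(D,S,J)^2$.

\begin{lem}\label{definite}
Let $D$ be definite and $|S|>i$.
\par {\rm (i)} We have $W(D,S,J)=0$.
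\par {\rm (ii)} If $p\nmid NDSJ\ell$, then $H^{i+1}(D,Sp,J)\simeq W(Dp,S,J)$. In situation {\rm (II)} this isomorphism commutes with $\iota_q$ for all $q\mid DSp$.
\end{lem}
\begin{proof}
Let $(D,S',J)$ be a triple and $p\nmid NDS'J\ell$. The modules $Q(K_\tau)$ and $L(K_\tau)$ of Theorem \ref{CD} form complexes $Q^\bu$ and $L^\bu$ on the cube of $S'$. By Lemma \ref{SA}, $H^j(Q^\bu)=H^{j+1}(D,S'p,J)$. Hence we have exact sequences
\begin{gather*}
H^{j-1}(L^\bu)\arr H^{j+1}(D,S'p,J)\arr H^j(Dp,S',J)\arr H^j(L^\bu),\\
H^{j-1}(D,S',J)^2\arr H^j(L^\bu)\arr H^j(D,S',Jp).
\end{gather*}

(i) For $i=0$ this is Lemma \ref{SA}. If $i\geq1$, then $|S|\geq2$, and we can write $S=S'p$ with $p\neq\ell$ and $|S'|\geq i$. By the minimality of $i$, both $H^{i-2}(L^\bu)$ and $H^{i-1}(Dp,S',J)$ vanish. Now take $j=i-1$ in the first sequence.

(ii) Take $S'=S$. By (i) and the minimality of $i$, we have $H^{i-1}(L^\bu)=H^i(L^\bu)=0$. Now take $j=i$.
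\end{proof}

\begin{lem}\label{indefinite}
Let $D$ be indefinite, $|S|>i$ and $W:=W(D,S,J)$. Let $r\nmid NDSJ$ be a prime.
\par {\rm (i)} The map $W(D,Sr,J)\arr W^2$ is injective.
\par {\rm (ii)} If $r\neq\ell$, then $W(D,S,Jr)$ embeds in $W^2$.
\par {\rm (iii)} Let $r\neq\ell$, and let $x,y\in W$ be fixed by $z_r$. Then $(x,y)$ lies in $W(D,Sr,J)$ if and only if $y=\varphi_rx$ and $x=\varphi_ry$.
\par {\rm (iv)} If $W\neq0$, then $W(D,SR,J)\neq0$ for some integers $R$ with $|R|$ arbitrarily large.
\end{lem}
\begin{proof}
Item (i) follows from (\ref{MV}) and the minimality of $i$.

By Lemma \ref{definite}, $H^k(Z_\bu)=0$ for $k\leq i$. So (\ref{van}) and (\ref{norm}) give
\[
W(D,S,Jr)=H^{i+1}(Y'_\bu)\simeq H^{i+1}(\overline Y{}'_\bu)\harr W^2,
\]
which is (ii). By Theorem \ref{DR}, this embedding sends $\pi_0^\ast x-\pi_1^\ast y$ to $(x-\varphi_ry,\varphi_rx-y)$. Together with (\ref{MV}) this proves (iii).

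By Chebotarev's theorem there are infinitely many $r$ for which $\varphi_r$ and $z_r$ act trivially on $W$. For these $W(D,Sr,J)\neq0$ by (iii), and (iv) follows by repetition.
\end{proof}

\section{The non-Eisenstein part of the cohomology}\label{sec4}

\begin{thm}\label{nonEis}
In situation {\rm (I)}, $H^j(D,S,J)=0$ for every triple and every $j<|S|$.
\end{thm}
\begin{proof}
Otherwise, by Lemma \ref{definite}, some $W=W(D,S,J)$ with $D$ indefinite is nonzero. Choose an irreducible Galois submodule $V$ of a simultaneous eigenspace in $W$ for the Hecke operators and the centre. By the Eichler-Shimura relation, $V$ is a twist of $\rho_\mmm$, so it is two-dimensional and odd. The element $z_r$ acts on $V$ by $\psi(r)$, for an even Dirichlet character $\psi$ with values in $\F^\times$.

We claim that there is a prime $r\nmid NDSJ\ell$ such that $\psi(r)=1$ and $\varphi_r$ acts on $V$ as a non-scalar involution. If $\ell$ is odd, apply Chebotarev's theorem to complex conjugation. If $\ell=2$, the image of the Galois group in $\GL(V)$ has even order, since a group of odd order has no irreducible representation of dimension two over $\F$. Lift an element of order two to an element of $2$-power order in a finite Galois group through which $V$ and $\psi$ factor. This element is not scalar on $V$ and is killed by $\psi$, so Chebotarev's theorem applies again.

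By Lemma \ref{indefinite}(iii), we have $V^2\cap W(D,Sr,J)=\{(x,\varphi_rx):x\in V\}$. The left side is stable under the Galois group. So $\varphi_r$ commutes with the Galois action on $V$, and is scalar by Schur's lemma. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
Choose a neat principal congruence subgroup $K_N$ so small that the group $\Gamma'$ attached to $(1,S,1)$ by Lemma \ref{group} is a normal subgroup of finite index in $\Gamma$. By Theorem \ref{nonEis}, every system $\mmm$ occurring in $H^k(Y_\bu,\F)$ with $k<d$ is Eisenstein. There are finitely many of them, and each $\rho_\mmm$ is a sum of two Dirichlet characters.

Hence, for $M$ sufficiently divisible and $r\equiv1\pmod M$, the only eigenvalue of $T_r$ is $2=r+1$. For such $r$, the operator $T_r$ preserves the summand $H^k(\Gamma',\F)$, and is given there by an element of norm $r$ which is congruent to $1$ modulo the level. This element also defines $T_r$ on $H^k(\Gamma,\F)$, compatibly with the Lyndon/Hochschild-Serre spectral sequence of $\Gamma'\subseteq\Gamma$. The claim follows.
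\end{proof}

\section{The homology of \texorpdfstring{$\Gamma_0(n,p)$ when $\ell\nmid p^2-1$}{Gamma0(n,p), first case}}\label{sec5}

From now on $\ell\geq5$. We need the following facts about Eisenstein congruences.

\begin{thm}[Ribet, Ohta]\label{Ribet}
Let $f$ be a newform of weight two for $\Gamma_0(L)$, with $L$ square-free, whose mod $\ell$ Galois representation is reducible.
\par {\rm (i)} Its composition factors are the trivial and the cyclotomic character.
\par {\rm (ii)} Some prime factor of $L$ is congruent to $\pm1$ modulo $\ell$.
\par {\rm (iii)} If $\ell\nmid L$, then $a_p(f)=1$ for some prime $p\mid L$.
\end{thm}
\begin{proof}
For $\ell\nmid L$ see \cite[Theorem 1.2 and Proposition 2.1]{Yoo}. Let $\ell\mid L$. The two characters are unramified outside $\ell$, and one of them is unramified at $\ell$. This gives (i). Restricting to a decomposition group at $p\mid L$, we find that $a_p(f)=1$ unless $p\equiv-1\pmod\ell$. If $a_p(f)=1$ for all $p\mid L$, then $\ell$ divides the index of the corresponding Eisenstein ideal. Up to powers of $2$ and $3$, this index is $\prod_{p\mid L}(p-1)$ \cite[Theorem 3.1.3]{Oh}.
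\end{proof}

\begin{thm}\label{good}
In situation {\rm (II)}, suppose that $\ell\nmid s^2-1$ and $\sigma=\St_s\otimes\F$. The case $s=\ell$ is allowed. Then $H^j(D,S,J)=0$ for every triple and every $j<|S|$.
\end{thm}
\begin{proof}
Suppose not, and let $i$ be the least degree of an exceptional triple, over all choices of $u$ and $s$. By Lemma \ref{definite}, some $W(D,S,J)$ with $D$ indefinite is nonzero.

\smallskip
{\it Step 1: we may assume that $\ell\nmid S$ and $J=1$.} By Lemma \ref{indefinite}(iv) and (i), we can enlarge $S$ and then remove $\ell$ from it. Suppose that $\ell\mid J$. Since $\F[\PP^1(\F_\ell)]=\F\oplus(\St_\ell\otimes\F)$, Shapiro's lemma splits $W(D,S,J)$ into $W(D,S,J/\ell)$ and the corresponding group with coefficients $\St_s\otimes\St_\ell\otimes\F$. The latter is a summand of $W(D,S,Js/\ell)$ formed with the coefficients $\St_\ell\otimes\F$. So, after replacing $s$ by $\ell$ if necessary, we have $\ell\nmid J$. Now Lemma \ref{indefinite}(ii) reduces us to $J=1$.

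\smallskip
{\it Step 2: choice of the primes.} The module $M_D(K)$ is a summand of the cohomology with constant coefficients and level $I_s$ at $s$. By Theorem \ref{nonEis}, only Eisenstein systems occur in the groups $W$. By Theorem \ref{Ribet}(i) and the Jacquet-Langlands correspondence, the only such system is $\mmm:T_v\mapsto v+1$. We localize at $\mmm$. Every Galois composition factor is then $\F$ or $\F(-1)$.

We say that a Galois module has {\it type $+$} if all its composition factors are $\F$, and {\it type $-$} if they are all $\F(-1)$. Among the primes $q\nmid N\ell$, put
\[
\Sigma_+:=\{q\not\equiv\pm1\bmod\ell\},\qquad\Sigma_-:=\{q\equiv-1\bmod\ell\}.
\]
For $\eps=\pm$ and $q\in\Sigma_\eps$, $\varphi_q$ acts as $\eps1$ on the simple module of type $\eps$, and by a different scalar on the other one.

Choose a Galois stable line in $W(D,S,1)$, and let $\eps$ be its type. Let $r\in\Sigma_\eps$ be prime to $DS$. By Lemma \ref{indefinite}(iii), the map $x\mapsto(x,\eps x)$ carries this line to a line of type $\eps$ in $W(D,Sr,1)$, on which $\iota_r=\eps$. Do this $i+2+|D|$ times, and then remove the original primes of $S$ by Lemma \ref{indefinite}(i). We obtain a nonzero class in some $W(D,R,1)$, where all primes $r\mid R$ lie in $\Sigma_\eps$ and act by $\iota_r=\eps$.

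For primes $p\mid D$ and $r\mid R$, Lemmas \ref{definite}(ii) and \ref{indefinite}(i) give
\[
W(D,R,1)\simeq H^{i+1}(D/p,Rp,1)\simeq W(Dr/p,Rp/r,1)\harr W(Dr/p,R/r,1)^2,
\]
compatibly with the involutions. Apply this once for each original prime factor of $D$. We arrive at a triple, again written $(D,S,1)$, such that $|S|=i+2$, all prime factors of $DS$ lie in $\Sigma_\eps$, and
\[
W^\eps:=\{x\in W(D,S,1):\iota_qx=\eps x\text{ for all }q\mid DS\}\neq0.
\]
For $q\mid S$, Lemma \ref{indefinite}(iii) applied to $S/q$ shows that $\varphi_q=\iota_q$ on $W(D,S,1)$. Hence $W^\eps$ has type $\eps$.

\smallskip
{\it Step 3: the case $\eps=+$.} No prime factor of $DSs$ is congruent to $\pm1$ modulo $\ell$. By Theorem \ref{Ribet}(ii), no cusp form contributes to $M_D(K_\tau)$. So this module is zero if $D\neq1$. If $D=1$, it embeds by residues at the cusps in a sum of copies of $\F(-1)$. In both cases $W^+=0$, a contradiction.

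\smallskip
{\it Step 4: the case $\eps=-$.} This step is a form of Mazur's principle (compare \cite[\S6]{R90}). Apply Proposition \ref{toric} with $r=s$. On the cube of $S$, the modules $H^1(Y,\F)$, $H^1(Y',\F)$, $E/\F$ and $E^0$ form complexes. Localize them at $\mmm$, take the parts on which $\iota_q=-1$ for all $q\mid DS$, and call the results $\mathcal H$, $\mathcal H'$, $\mathcal E_1$ and $\mathcal E_2$.

First, $\mathcal H=0$. Indeed, its terms are sums, over $J\mid S$, of the subspaces of the cohomology of level $J$ on which $w_q=1$ for $q\mid J$ and $\iota_q=-1$ for $q\mid D$. A newform contributing to such a subspace has $a_q=-1$ at every prime $q$ of its level, which Theorem \ref{Ribet}(iii) excludes. The cusps do not contribute either. The $w_q$ permute the $2^{|J|}$ cusps transitively, so there is no nonzero invariant divisor of degree zero.

It follows that $H^i(\mathcal H')=W^-$, and that there is an exact sequence
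\[
0\arr\mathcal E_1\arr\mathcal H'\arr\mathcal E_2(-1)\arr0.
\]
The decomposition group at $s$ acts on $\mathcal E_1$ and $\mathcal E_2$ through unramified characters of order at most two. Since $\ell\nmid s^2-1$, it does not act on $\F(-1)$ through such a character. So the connecting homomorphisms vanish. As $W^-$ has type $-$, we get $H^i(\mathcal E_1)=0$ and $W^-\simeq H^i(\mathcal E_2)(-1)$.

But $\mathcal E_1$ and $\mathcal E_2$ have the same cohomology. If $D\neq1$, then $\iota_q$ for $q\mid D$ fixes the constants and preserves the sum, so $\mathcal E_1=\mathcal E_2$. If $D=1$, then $\mathcal E_1$ is the quotient of $\mathcal E_2$ by the part of the constant cochain complex of the cube on which all $\iota_q$ equal $-1$. This part is acyclic. Hence $W^-=0$, a contradiction.
\end{proof}

\section{The homology of \texorpdfstring{$\Gamma_0(n,p)$ when $\ell\mid p^2-1$}{Gamma0(n,p), second case}}\label{sec6}

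In this section $p$ is a prime with $\ell\mid p^2-1$.

\begin{prp}[Brauer, Green]\label{block}
The principal $\ell$-block of $\PGL_2(\F_p)$ has two simple modules, namely the constituents of $\F_\ell[\PP^1(\F_p)]$. One is trivial. The other is $\St_p/\ell$ if $p\equiv1\pmod\ell$, and the quotient of $\St_p/\ell$ by the constants if $p\equiv-1\pmod\ell$. Let $P^0$ and $P$ be their projective covers over $\z_\ell$. There is an exact sequence
\[
0\arr\z_\ell\arr P^0\arr P\arr P\arr P^0\arr\z_\ell\arr0.
\]
Let $\Omega^1\subseteq P^0$, $\Omega^2\subseteq P$ and $\Omega^3=P^0/\z_\ell\subseteq P$ be the successive syzygies of $\z_\ell$. Then $\St_p\simeq\Omega^2$ if $p\equiv1\pmod\ell$, and $\St_p\simeq\Omega^1$ if $p\equiv-1\pmod\ell$. In particular, $P=P_p$.
\end{prp}
\begin{proof}
The Sylow $\ell$-subgroups are cyclic, and the Brauer tree is the same as for $\SL_2(\F_p)$ \cite[Chap. 9]{Bon}. It is a line with three vertices, with the trivial character at one end. The middle vertex is the exceptional one if $p\equiv1$, and the Steinberg character if $p\equiv-1$. The exact sequence is the walk around this tree \cite{Gr}. If $p\equiv1$, then $\Omega^2$ affords the Steinberg character, which is irreducible modulo $\ell$. If $p\equiv-1$, then $P^0=\z_\ell[\PP^1(\F_p)]$.
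\end{proof}

We work in situation (II) with $s=p$ and $\sigma=P_p\otimes\F$. For $D=1$, the Hodge bundle $\omega$ is a line bundle on the diagram $Y_\bu$ and on its compactification $X_\bu$. Let $e$ be its first Chern class modulo $\ell$. We shall show that the cup product with $e$ is zero, but would be injective on a class of least degree.

Let $Y_\bu(p^a)\subseteq X_\bu(p^a)$ be the diagrams over $C:=\mathbb C_p$ with full level $up^a$.

\begin{thm}[Scholze, Scholze-Weinstein, Strauch]\label{HT}
{\rm (i)} The limit $X_\tau(p^\infty)$ is a quasi-compact and quasi-separated perfectoid space. There are a map $\pi:X_\tau(p^\infty)\arr\PP^1$ and an isomorphism $\omega\simeq\pi^\ast\mathcal O(1)$, both compatible with the maps of the diagram.
\par {\rm (ii)} The preimage of $\Omega=\PP^1\setminus\PP^1(\q_p)$ is the supersingular locus $(\MM\times\Theta_\tau)/O^\times$. Here $\MM=\varprojlim\MM_a$ is the Lubin-Tate tower, $O$ is the maximal order of the quaternion division algebra over $\q_p$, and $\Theta_\tau$ is a profinite set. The group $\GL_2(\z_p)$ acts through $\MM$, and the maps of the diagram act through the sets $\Theta_\tau$. For $z\in\MM(C)$, the map $f_z:\theta\mapsto[z,\theta]$ identifies $\Theta_\tau$ with a fibre of $\pi$.
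\par {\rm (iii)} The group $\SL_2(\z_p)$ preserves each connected component of $\MM_a$.
\end{thm}
\begin{proof}
For (i) see \cite[Theorem IV.1.1]{Sch}. For (ii) see \cite[\S7]{SW} and \cite[\S4]{CS}. For (iii) see \cite{Str}.
\end{proof}

Restriction to a supersingular fibre of $\pi$ was used by Howe \cite{How} to transfer modular forms to a definite quaternion algebra. We apply it to cohomology classes of the diagram.

\begin{lem}\label{zero}
If $D=1$, the cup product with $e$ is zero on $H^k(Y_\bu,\sigma)$ for all $k$.
\end{lem}
\begin{proof}
Put $\widetilde H^k:=\varinjlim_aH^k(Y_\bu(p^a),\F)$. Since $\sigma$ is projective over $\SL_2(\F_p)$ and $\ell\neq p$, pull-back embeds $H^\ast(Y_\bu,\sigma)$ in $(\widetilde H^\ast\otimes\sigma)^{\SL_2(\z_p)}$. As $\sigma$ has no invariants, it suffices to show that $\SL_2(\z_p)$ acts trivially on $e\cup\widetilde H^k$. So let $w\in H^k(Y_\bu(p^a),\F)$ and $g\in\SL_2(\z_p)$, and put $w':=gw-w$. We must prove that $e\cup w'=0$ in $\widetilde H^{k+2}$.

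Choose $z\in\MM(C)$. By Theorem \ref{HT}(iii), the images of $z$ and $zg$ lie in a connected affinoid $V\subseteq\MM_a$. The classes $f_z^\ast w$ and $f_z^\ast(gw)=f_{zg}^\ast w$ are the restrictions, to two points of $V$, of a single class in
\[
H^k(V\times\Theta_\bu,\F)=\bigoplus_bH^b(V,\F)\otimes H^{k-b}(\Theta_\bu,\F).
\]
Both equal its component with $b=0$. So $w'$ vanishes on the fibre of $\pi$ over a point $x\in\Omega(C)$.

\'Etale cohomology commutes with the limits in question \cite[Proposition 14.9]{Sch2}. Hence $w'$ vanishes on $\pi^{-1}(U)$ for a small disc $U=\{|y-x|\leq\rho\}\subseteq\Omega$. The disc $U'=\{|y-x|\geq\rho\}$ and $U$ form an open cover of the adic space $\PP^1$. Since $\mathcal O(1)$ is trivial on $U'$, the class $e$ vanishes on $\pi^{-1}(U')$.

Both preimages are quasi-compact. So they come from a finite level, and both vanishing statements hold at a finite level. There $w'$ and $e$ lift to cohomology with supports in disjoint closed subsets of the analytic diagram, and their product is zero. Analytic and algebraic \'etale cohomology agree \cite[\S3.8]{Hub}, which completes the proof.
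\end{proof}

\begin{lem}\label{inj}
Suppose that there is an exceptional triple for $\sigma$. Let $i$ be the least degree of one, and put $k:=i+1$. Let $D$ be indefinite and $|S|\geq i+3$, and let $r\nmid NDSJ\ell$ be a prime with $\ell\nmid r^2-1$. Then, for the supersingular set $Z$ at $r$, the map $j^\ast:H^k(Y_\bu)\arr H^k(Z_\bu)$ is bijective and the map $j_\ast:H^k(Z_\bu)(-1)\arr H^{k+2}(Y_\bu)$ is injective.
\end{lem}
\begin{proof}
Let $\Gamma$ be the group of $Y_\bu$. Apply Theorem \ref{good}, with $s=r$, to the triples $(D,S,J)$ and $(D,S,Jp)$. It gives $H^a(\Gamma,\St_r\otimes V)=0$ for $a\leq|S|$, when $V$ is $\F$ or $\F[\PP^1(\F_p)]$. By Proposition \ref{block} and the long exact sequences, the same holds for $a<|S|$ when $V$ is either simple module of the principal block, and hence when $V=\sigma$. Therefore $\pi_0^\ast:H^a(Y_\bu)\arr H^a(Y'_\bu)$ is bijective for $a\leq k+1$.

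Let $a$ be $k$ or $k+1$. The map $H^a(\overline Y{}'_\bu)\arr H^a(Y'_\bu)$ is surjective, because $\pi_0^\ast$ factors through it. It is injective by (\ref{van}), because $H^b(Z_\bu)=0$ for $b<k$ by Lemma \ref{definite}. So $H^a(\overline Y{}'_\bu)$ is identified with $H^a(Y_\bu)$, and it maps to $H^a(Y_\bu)^2$ by the injection $x\mapsto(x,\varphi_rx)$. Now (\ref{norm}) gives the exact sequence
\[
0\arr H^k(Y_\bu)\arr H^k(Y_\bu)^2\arr H^k(Z_\bu)\arr0.
\]
The first summand of $H^k(Y_\bu)^2$ is a complement to the graph of $\varphi_r$. Hence $j^\ast$ is bijective.

By the surjectivity for $a=k+1$ and by (\ref{van}), the map $H^k(Z_\bu)(-1)\arr H^{k+2}(\overline Y{}'_\bu)$ is injective. On its source $\varphi_r^2=r^2\neq1$. The kernel of $H^{k+2}(\overline Y{}'_\bu)\arr H^{k+2}(Y_\bu)^2$ is a quotient of $H^{k+1}(Z_\bu)$, on which $\varphi_r^2=1$. So the composite of these two maps is injective. Its two components have the same kernel, namely the $\varphi_r$-stable subspace $\ker j_\ast$. Hence $j_\ast$ is injective.
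\end{proof}

\begin{thm}\label{bad}
In situation {\rm (II)}, with $s=p$ and $\sigma=P_p\otimes\F$, we have $H^j(D,S,J)=0$ for every triple and every $j<|S|$.
\end{thm}
\begin{proof}
Suppose not. By Lemmas \ref{definite} and \ref{indefinite}(iv), some $W=W(D,S,J)$ with $D$ indefinite and $|S|\geq i+3$ is nonzero. Choose it with $|D|$ minimal, and choose $r$ as in Lemma \ref{inj}. Since $j^\ast$ is bijective, $\varphi_r^2=1$ on $W$. So $W(D,Sr,J)\neq0$ by Lemma \ref{indefinite}(iii).

If $D\neq1$, write $D=D_0q_1q_2$ with primes $q_1$ and $q_2$. Three applications of Lemma \ref{definite}(ii), followed by Lemma \ref{inj}, give
\begin{align*}
W(D,Sr,J)&\simeq H^{i+1}(D_0q_2,Srq_1,J)\simeq W(D_0q_2r,Sq_1,J)\\
&\simeq H^{i+1}(D_0r,Sq_1q_2,J)\simeq W(D_0,Sq_1q_2,J).
\end{align*}
This contradicts the choice of $D$. So $D=1$.

In characteristic $r$, the Hasse invariant is a section of $\omega^{r-1}$ with divisor $Z$ \cite[\S12.4]{KM}. It is compatible with isogenies of degree prime to $r$, so it is a section over the whole diagram. Therefore $j_\ast j^\ast x=(r-1)\,e\cup x$ for $x\in W$. The left side is injective in $x$ by Lemma \ref{inj}, and the right side is zero by Lemma \ref{zero}. So $W=0$, a contradiction.
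\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\Gamma=\SL_2(\z[1/n])$, let $p\nmid n$ be any prime, and choose $u\nmid np$. Theorems \ref{good} and \ref{bad}, for the triple $(1,n,1)$, give $H^k(\Gamma,P_p\otimes\F)=0$ for $k\leq t$. For $k>t+1$ this follows from (\ref{cube}). The module $P_p\otimes\F$ is self-dual, so the same holds for homology. The groups $H_k(\Gamma,P_p)$ are finitely generated over $\z_\ell$ \cite{BS}, and the first claim follows from Nakayama's lemma.

Let $V_0$ and $V_1$ be the two classes of vertices of the tree at $p$. The chain complex of the tree is quasi-isomorphic to its subcomplex
\begin{equation}\label{tree}
\bigoplus_{v\in V_1}\St_v\arr\z_\ell[V_0],
\end{equation}
where $\St_v\simeq\St_p$ consists of the combinations of the edges at $v$ with sum zero. By Shapiro's lemma we obtain the exact sequence
\[
H_k(\Gamma,\St_p)\arr H_k(\Gamma,\z_\ell)\arr H_k(\SL_2(\z[1/pn]),\z_\ell)\arr H_{k-1}(\Gamma,\St_p).
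\]
If $\ell\nmid p^2-1$, then $\St_p=P_p$ and $H_k(\Gamma_0(n,p),\z_\ell)=H_k(\Gamma,\z_\ell\oplus\St_p)$. This gives the second claim.
\end{proof}

\section{The homology of \texorpdfstring{$\SL_2(\z[1/n])$}{SL2(Z[1/n])}}\label{sec7}

Let $A\subseteq\q$ be the ring obtained from $\z$ by inverting all primes $r$ with $\ell\nmid r^2-1$, and put $G:=\SL_2(A)$. Let $T$ be the set of primes $p\mid n$ with $\ell\mid p^2-1$. By Theorem B and passage to the limit,
\begin{equation}\label{stable}
H_k(\SL_2(\z[1/n]),\z_\ell)\simeq H_k(\SL_2(A[1/T]),\z_\ell)\qquad\text{for $k\leq t$.}
\end{equation}

\begin{lem}\label{sphere}
The group $H_k(G,\z_\ell)$ is $\z_\ell$ for $k=0,2$ and zero otherwise. Conjugation by $\diag(1,-1)$ acts on $H_2(G,\z_\ell)$ as $-1$.
\end{lem}
\begin{proof}
Let $R$ be a product of many primes $r\neq u$ with $\ell\nmid r(r^2-1)$. By (\ref{stable}), finite generation and universal coefficients, it suffices to prove the corresponding statement for $H^k(\SL_2(\z[1/R]),\F)$ with $k\leq|R|$.

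We use (\ref{cube}) with constant coefficients. The row $b=0$ contributes $\F$ in degree zero. By Theorem \ref{nonEis}, the non-Eisenstein part of the row $b=1$ contributes only in total degree $|R|+1$. By Theorem \ref{Ribet}(ii), residues identify its Eisenstein part with the kernel of the surjective degree map $\F[\text{cusps}]\arr\F$.

The complex formed by the modules $\F[\text{cusps}]$ is the tensor product, over $r\mid R$, of the complexes $\F^2\arr\F^2$ with matrix $\left(\begin{smallmatrix}1&-r\\r&-1\end{smallmatrix}\right)$. So it is acyclic. The complex formed by the targets $\F$ is the tensor product of the complexes $(r+1,-r-1):\F^2\arr\F$, so its cohomology is $\F$ in degree zero. Hence the Eisenstein part contributes exactly one copy of $\F$, in total degree two. Finally, $\diag(1,-1)$ fixes the cusps and reverses the orientation of the curves, so it changes the sign of the residues.
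\end{proof}

For $p\in T$ we now replace $\St_p$ by a complex with trivial action on its homology. The construction is an instance of Benson's squeezed resolutions \cite{Ben}. In the notation of Proposition \ref{block}, the composite $\z_\ell\arr P^0\arr\z_\ell$ has cokernel $\widehat H^0(\PGL_2(\F_p),\z_\ell)=\z_\ell/(p^2-1)$. So the natural map $\Omega^1\arr P^0/\z_\ell=\Omega^3$ is injective, and its cokernel is the trivial module $\z_\ell/(p^2-1)$. Define
\[
d:P\two\Omega^2\harr P,\qquad d':P\two\Omega^1\harr\Omega^3\harr P.
\]
Then $\ker d'={\rm im}\,d$ and $\ker d/{\rm im}\,d'\simeq\z_\ell/(p^2-1)$. Let $Q_p$ be the complex, with $\St_p$ in degree zero,
\begin{align*}
&\cdots\xrightarrow{d'}P\xrightarrow{d}P\xrightarrow{d'}P\two\Omega^2=\St_p&&\text{if $p\equiv1\pmod\ell$,}\\
&\cdots\xrightarrow{d}P\xrightarrow{d'}P\xrightarrow{d}P\two\Omega^1=\St_p&&\text{if $p\equiv-1\pmod\ell$.}
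\end{align*}
In both cases $H_0(Q_p)=0$, and $H_b(Q_p)$ is the trivial module $\z_\ell/(p+(-1)^b)$ for $b\geq1$. For $J\subseteq T$ put $\St_J:=\bigotimes_{p\in J}\St_p$ and $Q_J:=\bigotimes_{p\in J}Q_p$.

\begin{lem}\label{St}
We have $H_b(G,\St_J)\simeq H_b(Q_J)\oplus H_{b-2}(Q_J)$. The element $\diag(1,-1)$ acts on the two summands as $1$ and $-1$.
\end{lem}
\begin{proof}
Let $p\in J$, and let $V$ be a tensor product, over $q\in J\setminus\{p\}$, of modules $\F$ or $\F[\PP^1(\F_q)]$. By Theorem \ref{bad}, in any fixed range of degrees the homology of $\SL_2(\z[1/R])$ with coefficients in $P_p\otimes V$ vanishes, once $\z[1/R]\subseteq A$ and $|R|$ is large. By Proposition \ref{block} and the long exact sequences, this remains true if the factors of $V$ are any finite-dimensional modules in the principal blocks. By Nakayama's lemma it is true for lattices as well.

Every term of $Q_J$ in positive degree is a sum of tensor products of lattices of this kind, so it has no $G$-homology. Thus $H_b(G,\St_J)$ is the hyperhomology of $G$ with coefficients in $Q_J$.

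By the K\"unneth formula, the homology of $Q_J$ is built from trivial modules. The group $\prod_{p\in J}\PGL_2(\F_p)$ has no nontrivial quotient of $\ell$-power order, so it acts trivially. By Lemma \ref{sphere}, the hyperhomology spectral sequence has two columns, in degrees $0$ and $2$, both equal to $H_\ast(Q_J)$. Since $\diag(1,-1)$ acts on them as $1$ and $-1$, the spectral sequence degenerates and the extensions split.
\end{proof}

\begin{proof}[Proof of Theorem A]
The homology groups are finitely generated, so we may work with $\z_\ell$ for each $\ell\geq5$ separately.

(iii) The tensor product over $p\in T$ of the complexes (\ref{tree}) is a resolution of $\z_\ell$ by $\SL_2(A[1/T])$-modules. Its $j$-th term is the sum, over $J\subseteq T$ with $|J|=j$, of the modules induced from $\St_J$ on a conjugate of $G$ by a diagonal matrix. By Shapiro's lemma and Lemma \ref{St}, we get the spectral sequence
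\[
E^1_{j,b}=\bigoplus_{J\subseteq T,\ |J|=j}\big(H_b(Q_J)\oplus H_{b-2}(Q_J)\big)\Rightarrow H_{j+b}(\SL_2(A[1/T]),\z_\ell).
\]
Let $C_p$ be the sum of $\z_\ell$ and of $Q_p$ shifted up by one degree. Together with (\ref{stable}), this proves (iii).

The column $j=0$ is torsion-free and all other entries are finite. So no nonzero differential ends in the column $j=0$. Moreover, the column $j$ vanishes in total degrees less than $2j$.

(ii) If $\ell\nmid\delta$, then $|T|\leq1$ and the spectral sequence degenerates. For $k\geq4$ only the column $j=1$ contributes. It gives $\bigoplus_{p\in T}\big(H_{k-1}(Q_p)\oplus H_{k-3}(Q_p)\big)$, which is the asserted group. The primes $p\notin T$ contribute zero to both sides.

(i) By (\ref{cube}), $H_k(\Gamma,\F_\ell)=0$ for $k>t+1$. This gives the claims for $k\geq t+1$. The spectral sequence has no entry in total degree one. In total degree two its entries are $\z_\ell$ and $\bigoplus_p\z_\ell/(p-1)$, and both survive. The extension splits, since $\diag(1,-1)$ acts on them with opposite signs.

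In total degree three the only entry is $E^1_{1,2}=\bigoplus_p\z_\ell/(p+1)$. A differential into it must come from
\[
E^1_{2,2}=\bigoplus_{\{p,q\}\subseteq T}\z_\ell/(p-1)\otimes\z_\ell/(q-1),
\]
and the summand of $\{p,q\}$ maps to the summands of $p$ and $q$. If the source is nonzero, then $p\equiv q\equiv1\pmod\ell$ and the target is zero. So $E^1_{1,2}$ survives.
\end{proof}

\begin{rem}
The Euler characteristic of (\ref{cube}) over $\q$ gives the rank of the top group. For $t\geq2$, the rank of $H_{t+1}(\SL_2(\z[1/n]),\z)$ is
\[
\frac16\prod_{p\mid n}(p-1)+(-1)^t\bigg(2-\frac12\prod_{p\mid n}\Big(1-\Big(\frac{-4}{p}\Big)\Big)-\frac23\prod_{p\mid n}\Big(1-\Big(\frac{-3}{p}\Big)\Big)\bigg).
\]
For $t\geq2$ the second homology has rank one, as already follows from \cite{BFG}. So the larger rank predicted in \cite[Conjecture 7.3]{MRV} does not occur.
\end{rem}

\begin{exa}
Let $n=2\cdot3\cdot5\cdot7\cdot11\cdot13$. Then $\z[1/\delta]=\z[1/6]$, and Theorem A determines all the homology away from $2$ and $3$. For $k=0,\dots,7$, the groups $H_k(\SL_2(\z[1/n]),\z[1/6])$ are
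\[
\z[1/6],\quad0,\quad\z[1/6]\oplus\z/5,\quad\z/7,\quad(\z/5)^2,\quad(\z/7)^2,\quad(\z/5)^2,\quad\z[1/6]^{962},
\]
and they vanish for $k>7$.
\end{exa}

\end{document}
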